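# THE SHARP DIMENSION OF SINGULAR SETS IN $\sigma_k$ CONFORMAL GEOMETRY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Let $\Lambda\subset S^n$ be a closed set whose complement carries a complete conformal metric with Schouten tensor in the $k$-th Gårding cone, $k<n/2$. Under an additional curvature bound, González proved that $\dim\Lambda\le (n-2k)/2$. For $k\ge2$ the model examples stop well short of this value. We show that $(n-2k)/2$ is nevertheless the exact answer. The bound holds with no additional hypothesis, it is attained by a Cantor set, and it is approached by metrics of constant $\sigma_k$-curvature on Schottky manifolds. The smaller threshold of the model examples is shown to be the exact one for sets containing a submanifold.

The construction is governed by the Riesz characteristic of Harvey and Lawson. Every invariant convex cone of characteristic $p>2$ admits singular sets of dimension at least $\frac n2-\frac np$.

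**TABLE OF CONTENTS**

1. Introduction.
2. The Schouten Tensor and the Riesz Characteristic.
3. Some Examples.
4. Completeness and the Growth of the Maximum.
5. The Upper Bound.
6. The Radial Equation – Riesz Necks.
7. Existence of Large Singular Sets.
8. Singular Sets which Contain a Submanifold.

Appendix A. The Vanishing of the Conformal Factor.

## 1. Introduction.

The aim of this paper is to determine how large the singular set of a complete conformal metric on the sphere can be, when the Schouten tensor is confined to a Gårding cone. The method comes from the study of tangents by Harvey and Lawson [HL]. They showed that one number attached to a cone, its Riesz characteristic, controls the singularities of subsolutions. Here the same number controls the thickness of the necks one can attach to a sphere, and through this the dimension of the singular set.

Throughout, $n\ge3$, and $F$ is a closed proper subset of ${\rm Sym}^2(\mathbf R^n)$ with three properties:

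(i) (Positivity) $A+P\in F$ whenever $A\in F$ and $P\geq0$.

(ii) (Invariance) $F$ is invariant under ${\rm O}(n)$.

(iii) (Convexity) $F$ is a convex cone containing $0$.

Write $P_V$ for orthogonal projection onto a subspace or line $V$. The **Riesz characteristic** of $F$ is the number $p\in[1,n]$ with
$$P_{e^\perp}-(p-1)P_e\in\partial F,\qquad |e|=1. \tag{1.1}$$
The main example is $\Sigma_k=\{\sigma_1\ge0,\dots,\sigma_k\ge0\}$, where $\sigma_j$ is the $j$-th elementary symmetric function of the eigenvalues. Its characteristic is $n/k$.

A smooth metric $g$ is **$F$-admissible** if its Schouten tensor
$$A_g=\frac1{n-2}\Big({\rm Ric}_g-\frac{R_g}{2(n-1)}\,g\Big),$$
written in orthonormal frames, lies in $F$ at every point. A closed set $\Lambda$, with $\emptyset\ne\Lambda\ne S^n$, is **$F$-singular** if $S^n-\Lambda$ carries a complete $F$-admissible metric conformal to the round one. Dimension always means Hausdorff dimension.

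Schoen and Yau [SY] proved that $\Sigma_1$-singular sets have dimension at most $(n-2)/2$. González [G] obtained the bound $(n-2k)/2$ for $\Sigma_k$ when the scalar curvature has a positive lower bound. The model against which to test this is
$$S^n-S^d\cong H^{d+1}\times S^{n-d-1},$$
whose Schouten tensor is $\frac12E_{d+1}$, where
$$E_q\equiv P_{V^\perp}-P_V,\qquad \dim V=q. \tag{1.2}$$
For $k=2$ the model is admissible only when $d\le (n-2-\sqrt n)/2$, whereas the bound is $(n-4)/2$. As far as we know, it has remained open for every $k\geq 2$ where in this gap the truth lies. It lies at the top.

**THEOREM 1.1. (The Sharp Dimension).** *Let $1\le k<n/2$.*

*(a) Every $\Sigma_k$-singular set has dimension at most $(n-2k)/2$.*

*(b) There is a Cantor set of dimension exactly $(n-2k)/2$ whose complement carries a complete conformal metric with $\sigma_j(A_g)\ge4^{-j}\binom nj$ for $j=1,\dots,k$.*

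The bound cannot be lowered even for solutions of the $\sigma_k$-Yamabe equation with a compact quotient.

**THEOREM 1.2. (Constant $\sigma_k$-Curvature).** *Let $1\le k<n/2$ and $d<(n-2k)/2$. There is a classical Schottky group whose limit set $\Lambda$ has dimension greater than $d$, and an invariant complete conformal metric on $S^n-\Lambda$ with $A_g\in{\rm Int}\,\Sigma_k$ and $\sigma_k(A_g)\equiv1$.*

Both existence statements come from one result, in which only the Riesz characteristic appears.

**THEOREM 1.3. (Existence of Large Singular Sets).** *Suppose $F$ has Riesz characteristic $p>2$.*

*(a) For each $d<\frac n2-\frac np$ there is a classical Schottky group whose limit set $\Lambda$ has dimension greater than $d$, and an invariant complete conformal metric on $S^n-\Lambda$ with $A_g-\frac14I\in F$.*

*(b) There is a Cantor set of dimension at least $\frac n2-\frac np$ whose complement carries a complete conformal metric with $A_g-\frac14I\in F$.*

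Here is an outline of where the number comes from. A cap of radius $1/m$ in the unit sphere can be replaced by a neck, modelled on the Riesz kernel $-|x|^{2-p}$, which leads to a second unit sphere. In the conformal picture that second sphere has size about $m^{-2p/(p-2)}$. There is room for about $m^n$ such caps. Iterating produces a set of dimension about $n(p-2)/2p$.

The threshold suggested by the models does have a meaning. It is exact for sets which contain a smooth piece.

**THEOREM 1.4. (Submanifolds).** *Let $1\le d\le n-2$. There exists an $F$-singular set containing a $d$-dimensional $C^1$ submanifold (not necessarily closed) if and only if $E_{d+1}\in F$.*

Thus for $k\ge2$ fractal singular sets can have much larger dimension than smooth ones. For $k=2$ the difference grows like $\sqrt n/2$.

### The Work of González and Others

The closest earlier result is [G], which extends the case $k=2$ of Chang, Hang and Yang [CHY]. Theorem 1.1(a) is González's inequality without her lower bound on the scalar curvature. The metric in Theorem 1.1(b) does satisfy that lower bound, so her theorem is sharp as stated. Without such a bound, the $p$-Laplace method of Liu, Ma, Qing and Zhong [LMQZ] gives an estimate which for $\Sigma_k$, $k\ge2$, is weaker than ours (see Example 3.3). The use of Wolff potentials to test completeness is not new. It appears there, and for $k=1$ in work of Labutin and of Karakhanyan [K].

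On the side of examples, Guan, Lin and Wang [GLW] showed that positivity in $\Sigma_k$ survives connected sums when $k<n/2$, and Catino and Mazzieri [CM] treated constant $\sigma_k$. Rotationally symmetric solutions were classified by Chang, Han and Yang [CHaY]. Our necks are relatives of these. What is new is the count of how many necks of a given thickness one sphere can support, and the dimension that results. For $k=1$, large Schottky examples also follow from Nayatani's criterion [N].

Solutions singular along submanifolds of dimension below $(n-2-\sqrt n)/2$ have been studied for $k=2$ by González with Mazzieri and with Espinal. Theorem 1.4 shows that this range cannot be exceeded. The matrices $E_q$ play a parallel role, for the opposite sign of curvature, in [GLN].

In conformal geometry the number $p-1$ is the invariant $\mu^+_\Gamma$ of Li and Nguyen [LN]. Substitutions like the one in Proposition 2.1 are familiar from that work.

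## 2. The Schouten Tensor and the Riesz Characteristic.

In stereographic coordinates write $g=w^{-2}|dx|^2$ with $w>0$. In the frame $w\,\partial/\partial x_i$ the Schouten tensor is
$$A[w]\equiv w\,D^2w-\tfrac12|Dw|^2I. \tag{2.1}$$
The unit sphere is $w=(1+|x|^2)/2$, with $A[w]=\frac12I$.

Averaging over ${\rm O}(n)$ shows that $A\in F$ implies $({\rm tr}\,A)I\in F$. Since $F$ is proper, positivity then gives
$$F\subset\Sigma_1=\{{\rm tr}\,A\ge0\}. \tag{2.2}$$

The Riesz characteristic is the exponent that converts admissible metrics into subsolutions.

**Proposition 2.1. (The Riesz Substitution).** *Suppose $F$ has characteristic $p>2$, and set $a=(p-2)/2$. If $A[w]\in F$, then $v=-w^{-a}$ satisfies $D^2v\in F$.*

**Proof.** Write $Dw=|Dw|e$ with $|e|=1$. Since $2(a+1)=p$,
$$D^2v=a\,w^{-a-2}\Big(A[w]+\tfrac12|Dw|^2\big(P_{e^\perp}-(p-1)P_e\big)\Big).$$
Both summands lie in $F$. ∎

The next lemma extends the averaging argument of [HL, Proposition 13.9] from lines to subspaces. For a $q$-plane $V$ let
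$$\alpha(A)=\frac{{\rm tr}_VA}{q},\qquad \beta(A)=\frac{{\rm tr}_{V^\perp}A}{n-q}.$$

**Lemma 2.2.** *Suppose $1\le q\le n-1$ and $E_q\notin F$. Then there is $\tau\in(0,1)$ such that $\alpha(A)+\tau\beta(A)\ge0$ for every $A\in F$ and every $q$-plane $V$.*

**Proof.** If $q>n/2$, take $\tau=(n-q)/q$ and use (2.2).

Let $q\le n/2$. Since $F$ is closed, there is $\tau\in(0,1)$ with $P_{V^\perp}-\tau P_V\notin F$. Take $A\in F$. If $\beta<0$, then (2.2) gives $\alpha\ge|\beta|$, and the inequality holds.

Suppose $\beta\ge0$ and $\alpha+\tau\beta<0$. Averaging over ${\rm O}(V)\times{\rm O}(V^\perp)$ gives $\alpha P_V+\beta P_{V^\perp}\in F$. By positivity we may increase $\beta$ to $-\alpha/\tau>0$. The result is a positive multiple of $P_{V^\perp}-\tau P_V$, a contradiction. ∎

## 3. Some Examples.

**Example 3.1. (The Gårding Cones).** The number $\sigma_j(E_q)$ is the coefficient of $t^j$ in $(1-t)^q(1+t)^{n-q}$. In particular,
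$$\sigma_1(E_q)=n-2q,\qquad 2\sigma_2(E_q)=(n-2q)^2-n.$$
Take $n=11$ and $k=2$. Then $\sigma_2(E_4)=-1$, so by Theorem 1.4 no $\Sigma_2$-singular set contains a 3-dimensional submanifold. Yet Theorem 1.1 gives a singular set of dimension $7/2$.

This has a consequence for closed manifolds. For a quotient by a convex cocompact group, the existence of a conformal metric of positive scalar curvature is decided by the dimension of the limit set [N]. For $\Sigma_2$ there is no such criterion. The product of a closed hyperbolic 4-manifold with $S^7$ has limit set $S^3$ and no $\Sigma_2$-admissible conformal metric. Theorem 1.2 gives 11-manifolds that have such a metric and whose limit sets have dimension greater than $3$.

**Example 3.2. ($p$-Convexity).** Let $\mathcal P_p$ be the smallest invariant convex cone of characteristic $p$ [HL, Example 4.1]. For integer $p$ it requires the sum of the $p$ smallest eigenvalues to be nonnegative. If $p=n/k>2$, then $\mathcal P_p\subset\Sigma_k$. By Theorems 1.1 and 1.3, the maximal dimension is $(n-2k)/2$ for every $F$ between these two cones.

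**Example 3.3. (The Largest Cones).** The cone $\{(s-2)\lambda_{\min}+{\rm tr}\ge0\}$ has characteristic $(n+s-2)/(s-1)$. It is the cone studied in [LMQZ], where the bound $(n-s)/2$ is obtained. It contains $\Sigma_k$ when $s=2+n(k-1)/(n-k)$, and this value of $s$ is less than $2k$ for $1<k<n/2$.

For $n=10$ and $s=4$ the characteristic is $4$, and $S^3$ is a singular set, while $\frac n2-\frac np=\frac52$. So the lower bound of Theorem 1.3 is not the maximal dimension for every cone. We do not determine that dimension in general.

## 4. Completeness and the Growth of the Maximum.

Let $\Lambda$ be $F$-singular and put $\Omega=S^n-\Lambda$. Project stereographically from a point of $\Omega$. Then $\Lambda$ is a compact subset of $\mathbf R^n$, and $g=w^{-2}|dx|^2$ on $\mathbf R^n-\Lambda$.

**Lemma 4.1.** *Setting $w=0$ on $\Lambda$ defines a continuous function on $\mathbf R^n$.*

This is known (cf. [CHY]). A proof is given in Appendix A.

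A function has no test functions from above at a point where it equals $-\infty$. Hence the function $v$ of Proposition 2.1, set equal to $-\infty$ on $\Lambda$, is $F$-subharmonic on all of $\mathbf R^n$ in the viscosity sense.

By (2.2) this applies in every case to $\Sigma_1$, whose characteristic is $n$. So $u=w^{-(n-2)/2}$ is a positive superharmonic function on $\mathbf R^n$. In particular, $\Lambda$ has measure zero.

As in [HL], we follow the singularity through the maximum
$$M(x,r)\equiv\max_{|y-x|\le r}w(y)>0.$$

**Proposition 4.2. (The Completeness Criterion).** *Set $r_j=2^{-j}$. For every $x\in\Lambda$,*
$$\sum_{j\ge0}\frac{r_j}{M(x,r_j)}=\infty. \tag{4.1}$$
*In particular, no estimate $M(x,r)\ge c\,r^b$ with $c>0$ and $b<1$ can hold for all small $r$.*

**Proof.** We have $w^{-1}=u^{2/(n-2)}$, and $\frac2{n-2}<\frac n{n-2}$. The weak Harnack inequality for superharmonic functions [GT, Theorem 8.18] therefore gives
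$$\int_{B_r(x)}w^{-1}\,dy\le \frac{C\,r^n}{M(x,r)}.$$
Summing over dyadic annuli,
$$\int_{S^{n-1}}\int_0^1\frac{dr\,d\theta}{w(x+r\theta)}=\int_{B_1(x)}\frac{dy}{w(y)\,|y-x|^{n-1}}\le C\sum_{j\ge0}\frac{r_j}{M(x,r_j)}.$$
If the sum is finite, then $1/w$ is integrable along some segment issuing from $x$. That segment contains a point of $\Omega$. Follow it from that point toward $x$ until it first meets $\Lambda$. This is a divergent path of finite $g$-length, contradicting completeness. ∎

## 5. The Upper Bound.

In this section $F=\Sigma_k$ with $k<n/2$. Set
$$d_k=\frac{n-2k}2,\qquad a=\frac{p-2}2=\frac{d_k}k.$$
By Section 4, $v=-w^{-a}$ is a negative $k$-convex function on $\mathbf R^n$, not identically $-\infty$. We use two published results.

**Fact 5.1.** (Trudinger and Wang [TW]). Such a function has a $k$-Hessian measure $\mu$, which is a nonnegative Radon measure.

**Fact 5.2.** (Labutin [L]). There is $C=C(n,k)$ such that for every $y\in\mathbf R^n$,
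$$-v(y)\le C\int_0^2\Big(\frac{\mu(B_\rho(y))}{\rho^{n-2k}}\Big)^{1/k}\frac{d\rho}\rho+C\inf_{B_1(y)}(-v).$$

**THEOREM 5.3.** *At every point $x\in\Lambda$,*
$$\sum_{j\ge0}\Big(\frac{\mu(B_{r_j}(x))}{r_j^{\,d_k}}\Big)^{1/d_k}=\infty. \tag{5.1}$$

**Proof.** Fix $x\in\Lambda$. Constants may depend on $x$. Put
$$b_i=\big(\mu(B_{r_i}(x))/r_i^{\,n-2k}\big)^{1/k},\qquad i\ge-2.$$
Let $j\ge1$, and apply Fact 5.2 at the points $y\in B_{r_j}(x)$. The last term is bounded independently of $y$ and $j$, since $B_1(y)\supset B_{1/2}(x)$.

For $\rho\ge r_j$ we have $B_\rho(y)\subset B_{2\rho}(x)$. So this part of the integral is at most $C\sum_{i\le j}b_i$.

For $\rho<r_j$, Fubini's theorem shows that the mean of $\mu(B_\rho(y))$ over $y\in B_{r_j}(x)$ is at most $(\rho/r_j)^n\mu(B_{2r_j}(x))$. By Jensen's inequality, the mean of this part of the integral is at most $Cb_{j-1}$.

The infimum of $-v$ over $B_{r_j}(x)$ is at most its mean. Hence
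$$M(x,r_j)^{-a}\le C\Big(1+\sum_{i\le j}b_i\Big).$$
For any $\gamma>0$ one has $\big(\sum_{i\le j}b_i\big)^\gamma\le C\sum_{i\le j}2^{(j-i)/2}b_i^\gamma$. This follows from subadditivity if $\gamma\le1$, and from Hölder's inequality if $\gamma>1$. Take $\gamma=1/a$, multiply by $r_j$, and sum:
$$\sum_{j\ge 1}\frac{r_j}{M(x,r_j)}\le C+C\sum_{i\ge-2} r_i\,b_i^{1/a}.$$
Finally, $r_ib_i^{1/a}=\big(\mu(B_{r_i}(x))/r_i^{d_k}\big)^{1/d_k}$. Now apply (4.1). ∎

**Proof of Theorem 1.1(a).** Let $t>d_k$. By (5.1),
$$\limsup_{r\to0}\,r^{-t}\mu(B_r(x))=\infty\qquad\text{for every }x\in\Lambda.$$
Since $\mu$ is finite near $\Lambda$, the Vitali covering lemma gives $\mathcal H^t(\Lambda)=0$. ∎

## 6. The Radial Equation – Riesz Necks.

In Sections 6 and 7, $F$ has characteristic $p>2$. Constants depend only on $n$, $p$ and the function $\chi$ chosen below.

Put $|x|=e^{-t}$ and $w=|x|f(t)$, so that $g=f^{-2}(dt^2+d\theta^2)$. By (2.1) the eigenvalues of $A[w]$ are
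$$\lambda_T=\tfrac12(f^2-f'^2)\quad(n-1\text{ times}),\qquad \lambda_R=ff''-\tfrac12(f^2+f'^2). \tag{6.1}$$
The unit sphere is $f=\cosh t$. For $m>1$ set $t_m={\rm arccosh}\,m$. The region $t\ge t_m$ is then the cap of radius $\arcsin(1/m)$ about $x=0$.

**Proposition 6.1. (Riesz Necks).** *For all large $m$ there are a number $T>t_m$ and a smooth positive function $f$ on $\mathbf R$ such that:*

*(1) $f(t)=\cosh t$ for $t\le t_m$;*

*(2) $f(2T-t)=f(t)$ for all $t$;*

*(3) $A[w]-\frac14I\in F$ everywhere;*

*(4) $T\le\frac p{p-2}\log m+C$.*

**Proof.** Fix a smooth function $\zeta$ with $0\le\zeta\le1$, equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. Set
$$\chi(s)=\exp\Big(p\int_1^s\zeta(y)\,\frac{dy}y\Big).$$
Then $\chi=1$ on $(0,1]$, $\ 0\le s\chi'\le p\chi$, and $\chi=c_0s^p$ for $s\ge2$, with $c_0>0$. Let
$$L(f)=\tfrac14+\tfrac14\chi(f/m),$$
and solve
$$f''=f-L'(f),\qquad f(0)=1,\quad f'(0)=0.$$
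The solution equals $\cosh t$ on $[0,t_m]$. It has the first integral
$$f'^2=Q(f)\equiv f^2-2L(f).$$

By (6.1), $\lambda_T=L(f)$ and $\lambda_R=L(f)-fL'(f)$. With $s=f/m$ this reads
$$\lambda_T-\tfrac14=\tfrac14\chi(s),\qquad \lambda_R-\tfrac14=\tfrac14\big(\chi(s)-s\chi'(s)\big)\ge-(p-1)\,\tfrac14\chi(s).$$
By (1.1) and positivity, (3) holds along the solution.

For large $m$ we have $Q\ge f^2/2$ on $[m,2m]$. For $f\ge2m$,
$$Q(f)=f^2-\tfrac12-\tfrac{c_0}2(f/m)^p.$$
Since $p>2$, the function $Q$ has a first zero $f_1>2m$. The equation $Q(f_1)=0$ gives
$$\log f_1=\tfrac p{p-2}\log m+O(1). \tag{6.2}$$
For $2m\le f\le f_1$ put $y=f/f_1$. Using $Q(f_1)=0$ and $1-y^p\le\frac p{p-2}(1-y^{p-2})$, we find
$$Q(f)=f^2(1-y^{p-2})-\tfrac12(1-y^p)\ \ge\ (1-y^{p-2})\Big(f^2-\frac p{2(p-2)}\Big).$$
So $f_1$ is a simple zero, and the solution reaches it at a finite time $T$. Moreover,
$$T=t_m+\int_m^{f_1}\frac{df}{\sqrt{Q(f)}}\le\log(2m)+C+\Big(1+\frac C{m^2}\Big)\int_{2m/f_1}^1\frac{dy}{y\sqrt{1-y^{p-2}}}.$$
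The last integral is at most $\log(f_1/2m)+C$. Together with (6.2), this proves (4).

Since $f'(T)=0$, uniqueness for the differential equation makes the solution even about $T$. Keep it on $[0,2T]$. Extend it by $\cosh t$ for $t<0$ and by $\cosh(2T-t)$ for $t>2T$. This gives (1) and (2). ∎

**Remark 6.2.** By (2), inversion in the **middle sphere** $|x|=e^{-T}$ is an isometry. The metric consists of two unit spheres, each with a cap of radius $\arcsin(1/m)$ removed, joined by the neck $t_m\le t\le2T-t_m$. Outside the cap the first sphere is unchanged. Therefore necks can be inserted independently in any family of disjoint caps.

**Remark 6.3.** If the constant $\frac14$ is dropped from $L$, the equation in the region $f\ge2m$ becomes $f'^2=f^2-cf^p$. Its nonconstant solutions satisfy $-w^{-a}=-\Theta|x|^{2-p}-C$ with $\Theta,C>0$. These are the radial harmonics of [HL], which explains the name.

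## 7. Existence of Large Singular Sets.

**Proof of Theorem 1.3(a).** Fix a large $m$. Inside the region $\{|x|\le\frac12\}$ of the unit sphere choose
$$N\ge c\,m^n$$
disjoint closed caps of radius $\arcsin(1/m)$. Insert a rotated copy of the neck in each one.

Let $D_i$ be the open ball inside the $i$-th cap that is bounded by the middle sphere, and let $\iota_i$ be inversion in $\partial D_i$. The closures of the $D_i$ are disjoint. We recall the standard facts about the group $G$ generated by the $\iota_i$.

- It is discrete, and $S^n-\bigcup D_i$ is a fundamental domain for its action on the complement $\Omega$ of its limit set $\Lambda$.
- The set $\Lambda$ is a Cantor set. Its points correspond bijectively to the sequences $(i_1,i_2,\dots)$ with $i_{j+1}\ne i_j$. The corresponding point is $\bigcap_j\iota_{i_1}\cdots\iota_{i_{j-1}}\overline{D_{i_j}}$.
- The orientation-preserving subgroup $G_0$ is a classical Schottky group. It has the same limit set, and it acts freely on $\Omega$ with compact quotient.

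Extend the metric from the fundamental domain to $\Omega$ by $G$-invariance. By Remark 6.2 the extension is smooth across each $\partial D_i$. It satisfies $A_g-\frac14I\in F$. It is complete because the quotient is compact.

It remains to estimate the dimension. Each $D_i$ has spherical radius $2\arctan e^{-T}\ge e^{-T}$. The round metric is at most twice the Euclidean one. So the Euclidean radius $\rho_i$ of $D_i$ is at least
$$\rho\equiv\tfrac12e^{-T}.$$
Let $z_i$ be the Euclidean center of $D_i$. For $x,y\in\bigcup_{l\ne i}\overline{D_l}$ we have $|x-z_i|\le 1$ and $|y-z_i|\le1$. Hence
$$|\iota_ix-\iota_iy|=\frac{\rho_i^2\,|x-y|}{|x-z_i|\,|y-z_i|}\ge\rho^2|x-y|. \tag{7.1}$$

Let $\delta_0>0$ be the least distance between two of the balls. By (7.1), two points of $\Lambda$ whose sequences first differ in place $j+1$ are at distance at least $\delta_0\rho^{2j}$. So in a subset $E\subset\Lambda$ of diameter less than $\delta_0\rho^{2j}$, all sequences share their first $j+1$ entries.

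Let $\nu$ be the probability measure on $\Lambda$ which gives equal mass to all initial words of the same length. Then $\nu(E)\le(N-1)^{-j}$. The mass distribution principle and Proposition 6.1(4) now give
$$\dim\Lambda\ \ge\ \frac{\log(N-1)}{2\log(1/\rho)}\ \ge\ \frac{n\log m-C}{\frac{2p}{p-2}\log m+C}.$$
As $m\to\infty$, the right side tends to $\frac n2-\frac np$. ∎

**Proof of Theorem 1.3(b).** Take examples $(\Lambda_j,g_j)$, $j\geq1$, from part (a) with $m_j\to\infty$. We join them in a chain.

Each $g_j$ is round on $\{|x|>\frac12\}\cup\{\infty\}$. Fix a large $m_0$, and fix two disjoint closed caps $C^-$ and $C^+$ of radius $\arcsin(1/m_0)$ in this region. Insert the neck with parameter $m_0$ in $C^+$, and let $\iota$ be inversion in its middle sphere. Let $R$ be a rotation with $R(C^-)=C^+$, and set $\Phi=\iota\circ R$.

The map $\Phi$ carries $S^n-{\rm Int}\,C^-$ onto a closed cap $C'\subset{\rm Int}\,C^+$. It is an isometry from the round metric to the metric of Remark 6.2 on $C'$. In particular $\Phi(C^+)\subset{\rm Int}\,C^+$, so the caps $\Phi^j(C^+)$ decrease to a point $x_\infty$. Set
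$$\Lambda=\{x_\infty\}\cup\bigcup_{j\ge1}\Phi^{j-1}(\Lambda_j).$$
This is a Cantor set, and $\dim\Lambda=\sup_j\dim\Lambda_j\ge\frac n2-\frac np$.

Define a metric on the complement as follows.

- On $S^n-(\Lambda_1\cup C^+)$ use $g_1$.
- For $j\ge2$, on $\Phi^{j-1}\big(S^n-(\Lambda_j\cup C^-\cup C^+)\big)$ use the push-forward of $g_j$.
- For $j\geq1$, on $\Phi^{j-1}(C^+-{\rm Int}\,C')$ use the push-forward of the neck.

The pieces fit smoothly, and $A_g-\frac14I\in F$ on each.

A divergent path which meets infinitely many pieces crosses infinitely many isometric necks, so it has infinite length. Any other divergent path stays in a finite union of pieces. That union is complete because each $g_j$ is complete. ∎

**Proof of Theorem 1.1(b).** Apply Theorem 1.3(b) to $\Sigma_k$, for which $\frac n2-\frac np=\frac{n-2k}2$. By Theorem 1.1(a) the dimension equals this number. For $j\le k$ the function $\sigma_j^{1/j}$ is superadditive on $\Sigma_k$. So $A_g-\frac14I\in\Sigma_k$ gives $\sigma_j(A_g)\ge\sigma_j(\frac14I)$. ∎

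For Theorem 1.2 we use the solution of the $\sigma_k$-Yamabe problem in the conformally flat case.

**Fact 7.1.** (Li and Li [LL]; also Guan and Wang [GW]). Let $(X,g)$ be a closed, connected, locally conformally flat manifold with $A_g\in{\rm Int}\,\Sigma_k$. Then there is a smooth conformal metric $\hat g$ with $A_{\hat g}\in{\rm Int}\,\Sigma_k$ and $\sigma_k(A_{\hat g})\equiv1$.

**Proof of Theorem 1.2.** Apply Fact 7.1 to the manifold $X=\Omega/G_0$ from Theorem 1.3(a), and lift $\hat g$ to $\Omega$. ∎

## 8. Singular Sets which Contain a Submanifold.

If $E_{d+1}\in F$, then $S^d$ is $F$-singular. Indeed, $w={\rm dist}(\cdot,\mathbf R^d)$ is the metric of $H^{d+1}\times S^{n-d-1}$, and $A[w]=\frac12E_{d+1}$.

For the converse, assume $E_{d+1}\notin F$, where $1\le d\le n-2$. Put $q=d+1$, take $\tau$ from Lemma 2.2, and set
$$\eta=\tfrac15\min\{\tau,1-\tau\}.$$
Write $r=|x|$ and $\rho={\rm dist}(x,\mathbf R^d)$.

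**Lemma 8.1. (The Barrier).** *The function $\psi=\rho^{1-\eta}(1-r^\eta)^{-1/\eta}$ satisfies $A[\psi]\notin F$ at every point with $\rho>0$ and $r<1$.*

**Proof.** Let $e=D\rho$, $\ \omega=x/r$, and $V=\mathbf R^d\oplus\mathbf Re$. Then $\omega\in V$ and $e\cdot\omega=\rho/r$. Set
$$\kappa=1-\eta,\qquad X=\frac{r^\eta}{1-r^\eta},\qquad\text{so that}\qquad rX'=\eta X(1+X).$$
For $\varphi=\log\psi$ we compute
$$D\varphi=\frac\kappa\rho\, e+\frac Xr\,\omega,\qquad |D\varphi|^2=\frac{\kappa^2}{\rho^2}+\frac{2\kappa X+X^2}{r^2},$$
$$D^2\varphi=\frac\kappa{\rho^2}(P_{V^\perp}-P_e)+\frac X{r^2}(I-2P_\omega)+\frac{rX'}{r^2}P_\omega.$$
Also
$$\psi^{-2}A[\psi]=D^2\varphi+D\varphi\otimes D\varphi-\tfrac12|D\varphi|^2I.$$
Put $\theta=1-2/q\in[0,1)$. The averages of this matrix over $V$ and over $V^\perp$ are
$$\alpha=-\frac{\kappa/q+\theta\kappa^2/2}{\rho^2}+\frac{\theta\eta X-\theta X^2/2+\eta X(1+X)/q}{r^2},$$
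$$\beta=\frac{\kappa-\kappa^2/2}{\rho^2}+\frac{\eta X-X^2/2}{r^2}.$$
Now $\kappa/q+\theta\kappa^2/2\ge\kappa^2/2\ge\frac12-\eta$, and $\kappa-\kappa^2/2\le\frac12$. Therefore
$$\alpha+\tau\beta\le\frac{\tau-1+2\eta}{2\rho^2}+\frac{5\eta X+(\eta-\tau)X^2}{2r^2}.$$
The first numerator is negative and $\rho\le r$. Using also $2X\le1+X^2$, we obtain
$$r^2(\alpha+\tau\beta)\le\Big(\frac{9\eta}4-\frac{1-\tau}2\Big)+\Big(\frac{7\eta}4-\frac\tau2\Big)X^2<0.$$
By Lemma 2.2, $A[\psi]\notin F$. ∎

Now let $\Lambda$ be $F$-singular, with $w$ and $M$ as in Section 4. The barrier shows that $w$ cannot decay linearly along a whole $d$-plane.

**Lemma 8.2. (Growth on Tubes).** *There is $c=c(\eta)>0$ with the following property. For every $d$-plane $\Pi$ through a point $x$, every $R>0$ and every $0<\delta<1$,*
$$\max\{w(y):|y-x|\le R,\ {\rm dist}(y,\Pi)\le\delta R\}\ \ge\ c\,\delta^{1-\eta}M(x,R/2).$$

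**Proof.** We may assume $x=0$, $R=1$ and $\Pi=\mathbf R^d$. Call the left side $W$. The quotient $w/\psi$ is continuous on $\{\rho\ge\delta,\ r\le1\}$ and vanishes where $r=1$.

Suppose it had a positive interior maximum $\lambda$ at a point $y$. Then $y\in\Omega$, and $\lambda\psi$ touches $w$ from above at $y$. Hence $\lambda^2A[\psi]\ge A[w]$ at $y$. By positivity this contradicts Lemma 8.1.

So the maximum is attained where $\rho=\delta$, and there $\psi\ge\delta^{1-\eta}$. Thus $w\le\delta^{\eta-1}W\psi$ on $\{\rho\ge\delta,\ r<1\}$. For $r\le\frac12$ we have $\psi\le(1-2^{-\eta})^{-1/\eta}$. At points with $\rho\le\delta$ we have $w\le W$. The lemma follows with $c=(1-2^{-\eta})^{1/\eta}$. ∎

**Proof of Theorem 1.4.** Suppose that $\Lambda$ contains a $d$-dimensional $C^1$ submanifold $S$, and that $E_{d+1}\notin F$. Put $b=1-\eta/2$. Choose $\delta\le\frac18$ so small that
$$c\,\delta^{1-\eta}\ge(4\delta)^b.$$
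Fix $x_0\in S$. Since $S$ is $C^1$, there is $R_0>0$ with the following property. For $x\in S\cap\overline{B_{4R_0}(x_0)}$ and $R\le R_0$, every point of the tangent plane $x+T_xS$ in $\overline{B_R(x)}$ lies within $\delta R$ of $S$.

Set $R_j=(4\delta)^jR_0$. Given $x_j\in S$, apply Lemma 8.2 to the tangent plane at $x_j$ with radius $R_j$. The point where the maximum is attained lies within $2\delta R_j=R_{j+1}/2$ of a point $x_{j+1}\in S$, with $|x_{j+1}-x_j|\le2R_j$. Hence
$$M(x_{j+1},R_{j+1}/2)\ge(4\delta)^bM(x_j,R_j/2).$$
Since $\sum_j2R_j\le4R_0$, the induction never leaves $\overline{B_{4R_0}(x_0)}$.

The points $x_j$ converge to some $x\in\Lambda$, and $|x-x_j|\le4R_j$. Therefore
$$M(x,5R_j)\ge M(x_j,R_j/2)\ge(R_j/R_0)^bM(x_0,R_0/2)\qquad\text{for all }j.$$
As $M(x,r)$ increases with $r$, this gives $M(x,r)\ge c'r^b$ for all small $r$. Since $b<1$, this contradicts Proposition 4.2. ∎

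## Appendix A. The Vanishing of the Conformal Factor.

We prove Lemma 4.1 by Moser iteration. By (2.1) and (2.2), $w$ is subharmonic on $\mathbf R^n-\Lambda$. Hence so is $w^s$ for $s\ge1$. For every Lipschitz function $\xi$ with compact support in $\mathbf R^n-\Lambda$,
$$\int|D(\xi w^s)|^2\le\int w^{2s}|D\xi|^2. \tag{A.1}$$

Let $x\in\Omega$ be close to $\Lambda$, and let $U_j$ be the $g$-ball about $x$ of radius $\frac12+2^{-j-1}$. By completeness these balls are relatively compact in $\Omega$. As $x$ tends to $\Lambda$, the ball $U_0$ leaves every compact subset of $\Omega$. Hence $U_0\subset\mathbf R^n$, and its Euclidean volume $|U_0|$ tends to $0$.

Using the $g$-distance from $x$, choose $\xi_j$ supported in $\overline{U_j}$, equal to $1$ on $U_{j+1}$, and with $|D\xi_j|\le2^{j+2}/w$. Set
$$\gamma=\frac n{n-2},\qquad q_j=n(\gamma^j-1),\qquad I_j=\int_{U_j}w^{q_j}\,dx.$$
Then $q_0=0$ and $q_{j+1}=\gamma(q_j+2)$. Apply (A.1) with $2s=q_j+2$, followed by the Euclidean Sobolev inequality. This gives
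$$I_{j+1}^{1/\gamma}\le C\,4^jI_j.$$
Iterating, $I_j^{\gamma^{-j}}\le C\,I_0=C|U_0|$. Since $q_j\gamma^{-j}\to n$, letting $j\to\infty$ gives
$$w(x)^n\le C|U_0|.$$
The right side tends to $0$ as $x$ tends to $\Lambda$. ∎
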